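# When is homotopy of maps a Borel equivalence relation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the polyhedra $P$ for which homotopy of maps into $P$ is a Borel equivalence relation. It is Borel for all locally compact Polish domains if and only if the free loop fibration of $P$ is fibre homotopy trivial. For simply connected $P$ of finite type, it is Borel for all manifolds if and only if $P$ is a rational H-space, and we prove a version that allows nontrivial fundamental groups. When these conditions fail, the relation is complete analytic for some domain. This already happens for maps from an open subset of $\mathbb R^4$ to $S^2$, where we compute the exact complexity, and for real plane bundles over an open subset of $\mathbb R^3$.

## 1. Introduction

A *polyhedron* is the realization of a countable, locally finite simplicial complex. Manifolds are second countable. If $X$ is a locally compact Polish space and $P$ is a polyhedron, then $C(X,P)$ is Polish in the compact-open topology. Homotopy is an analytic equivalence relation on it, which we denote by $E(X,P)$.

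We write $\le_B$ for Borel reducibility. An analytic relation is *complete analytic* if every analytic set is a Borel preimage of it, regarded as a set of pairs. Such a relation is not Borel.

### Previous results

- Bergfalk, Lupini and Panagiotopoulos [BLP] proved that $E(X,P)$ is always idealistic, and that it is Borel when $P$ is an H-group. They showed that the Borsuk–Eilenberg problem, which concerns maps from a solenoid complement to $S^2$, is essentially hyperfinite and not smooth.
- Caputi and Lupini [CL] constructed open sets $V\subseteq S^3$ for which $E(V,S^2)$ has arbitrarily high Borel complexity.
- Meadows [Me] proved a definable Hopf-type classification theorem and obtained similar examples for higher spheres.

In all these computations $[X,P]$ is identified with a group and the relation is Borel. They leave open the basic question of when $E(X,P)$ is Borel. This is what is needed for $[X,P]$ to be a *definable set* in the sense of [BLP]. It is also necessary for *classifiability by cohomological invariants*, that is, Borel reducibility to the coset relation of a Polishable subgroup of an abelian Polish group. To my knowledge, no non-Borel example was known.

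### New results

Let $LP=C(S^1,P)\to P$ be the free loop fibration. Spaces for which it is fibre homotopy trivial are the *T-spaces* of Aguadé [Ag].

**Theorem A.** *Let $P$ be a connected polyhedron. If $LP\to P$ is fibre homotopy trivial, then $E(X,P)$ is Borel for every locally compact Polish space $X$. Otherwise $E(X,P)$ is complete analytic for some such $X$.*

For manifolds the dividing line is different. Say that $P$ has *finite type* if it is connected, is homotopy equivalent to a CW complex with finite skeleta, and has $\pi_m(P)$ finitely generated for all $m\ge2$. For a map $u:B\to P$ from a finite connected pointed complex, consider the evaluation subgroup (cf. [Go])
$$\mathrm{Ev}_m(u)=\operatorname{im}\big(\pi_m(C(B,P),u)\to\pi_m(P,u(*))\big).$$
The relevant condition is:

**(R)** $\mathrm{Ev}_m(u)$ has finite index in $\pi_m(P)$ for all such $u$ and all $m\ge 2$.

Let $E_{\mathbb Z^\omega}$ be a $\le_B$-largest orbit equivalence relation among Borel actions of the group $\mathbb Z^\omega$.

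**Theorem B.** *Let $P$ be a polyhedron of finite type.*

1. *If (R) holds, then $E(X,P)$ is Borel for every manifold and every finite-dimensional polyhedron $X$.*
2. *If (R) fails, there is an open subset $U$ of a Euclidean space such that $E_{\mathbb Z^\omega}\le_B E(U,P)$ and $E(U,P)$ is complete analytic.*
3. *If $\pi_1(P)$ is finite, then (R) holds if and only if the Hurewicz map $\pi_m(P)\otimes\mathbb Q\to H_m(P;\mathbb Q)$ is injective for all $m\ge2$. For simply connected $P$, this says that $P$ is a rational H-space.*

**Corollary.**

1. *Homotopy of maps into $S^n$, $n\geq 1$, is Borel for all locally compact Polish domains if and only if $n\in\{1,3,7\}$. It is Borel for all manifolds if and only if $n$ is odd.*
2. *Code vector bundles by their classifying maps. Isomorphism of real bundles of rank $k\ge1$ is Borel over all manifolds if and only if $k$ is odd. For complex bundles and oriented real bundles of any fixed rank, it is Borel over all manifolds.*

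**Theorem C.**

1. *There is a connected open set $U\subseteq\mathbb R^4$ such that $E(U,S^2)$ is Borel bireducible with $E_{\mathbb Z^\omega}$.*
2. *There is an open set $V\subseteq\mathbb R^3$, an increasing union of unknotted handlebodies, such that $E_{\mathbb Z^\omega}$ reduces to both $E(V,\mathbb{RP}^2)$ and $E(V,BO(2))$.*

*These three relations are complete analytic, and the dimensions $4$ and $3$ are the least possible.*

The integral cohomology groups of a polyhedron are orbit spaces of actions of $\mathbb Z^\omega$ on cocycles. So the single relation in Theorem C(1) lies strictly above all the higher order Borsuk–Eilenberg problems of [CL]. None of the relations in Theorem C is classifiable by cohomological invariants. There is nevertheless a general upper bound.

**Theorem D.** *Every $E(X,P)$ is Borel reducible to the orbit relation of a continuous action of a countable product of countable groups. In particular, it is classifiable by countable structures.*

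The source of non-Borelness is that the group of self-homotopies of a map can depend on the map. This phenomenon goes back to Pontryagin's classification of maps from 3-complexes to $S^2$ [Po]. Theorem B parallels Manin's work [Ma] on the extension problem for finite complexes, which is decidable for rational H-spaces and conjecturally for no other simply connected targets.

## 2. Towers of homotopies

We use the following standard facts [Hu, Mi].

- For compact metrizable $K$, the space $C(K,P)$ is a separable ANR. It has countably many components and countable fundamental groups.
- Maps into $P$ have the homotopy extension property for closed subsets of metrizable spaces.
- Countable CW complexes, and $\Omega P$, are homotopy equivalent to polyhedra. A finite-dimensional countable CW complex is homotopy equivalent to a finite-dimensional polyhedron, hence to an open subset of a Euclidean space.

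We also allow countable CW complexes as domains, since $C(X,P)$ is again Polish. Homotopy equivalences of domains or targets give continuous reductions in both directions.

### Length of a tower

Let $Q=(Q_n,\ p:Q_{n+1}\to Q_n)$ be a tower of countable sets. A *thread* is an element of $\lim Q$. Put $Q^0=Q$ and $Q_n^{\alpha+1}=p(Q_{n+1}^\alpha)$, and take intersections at limit ordinals.

The *length* $\ell(Q)<\omega_1$ is the least $\alpha$ with $Q^\alpha=Q^{\alpha+1}$. Write $Q^\infty=Q^{\ell(Q)}$. Then $Q_n^\infty$ is the set of $n$-th terms of threads. A map of towers $Q\to Q'$ sends $Q^\alpha$ into $Q'^\alpha$.

Fix compact sets $K_0\subseteq K_1\subseteq\cdots$ whose interiors cover $X$, and put $M_n=C(K_n,P)$. For $f,g\in C(X,P)$, let $\Pi_n(f,g)$ be the countable set of homotopy classes, rel endpoints, of paths in $M_n$ from $f|K_n$ to $g|K_n$. These sets form a tower under restriction.

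**Lemma 2.1.** *The maps $f$ and $g$ are homotopic if and only if $\Pi(f,g)$ has a thread.*

*Proof.* A homotopy gives a thread. Conversely, let $(\gamma_n)$ be a thread and suppose $H_n$ represents $\gamma_n$. A representative of $\gamma_{n+1}$ restricts on $K_n$ to a homotopy that can be deformed to $H_n$ rel ends. Apply homotopy extension to the pair
$$(K_{n+1}\times[0,1],\ K_n\times[0,1]\cup K_{n+1}\times\{0,1\}).$$
This gives a representative $H_{n+1}$ of $\gamma_{n+1}$ extending $H_n$. The union of the $H_n$ is a homotopy from $f$ to $g$. ∎

### A Borel choice of paths

Let $M$ be a separable ANR, and choose a point $b_c$ in each component $c$. Cover $M$ by countably many path-connected open sets $O_j$ whose loops are null-homotopic in $M$. For each $j$, fix a path from the appropriate $b_c$ into $O_j$.

Given $f\in M$, call the least $j$ with $f\in O_j$ its *index*, and continue the $j$-th path to $f$ inside $O_j$. This defines a path class $\tau(f)$ from $b_c$ to $f$. If $f,f'$ have the same index $j$ and $\eta$ joins them in $O_j$, then $\tau(f')=\tau(f)\eta$.

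**Proof of Theorem D.** Apply this construction to each $M_n$. Let $c_n(f)$ be the component of $f|K_n$, let $\tau_n(f)=\tau(f|K_n)$, and put
$$\sigma_n(f)=\tau_n(f)\,(\tau_{n+1}(f)|K_n)^{-1}.$$
This is a path class in $M_n$ from $b_{c_n(f)}$ to $b_{c_{n+1}(f)}|K_n$, so it ranges over a countable set. It is locally constant on each Borel set where the indices of $f|K_n$ and $f|K_{n+1}$ are fixed. Hence $f\mapsto(c_n(f),\sigma_n(f))_n$ is Borel.

If $c_n(f)\neq c_n(g)$, then $\Pi_n(f,g)$ is empty. Otherwise $\gamma\mapsto\tau_n(f)\gamma\tau_n(g)^{-1}$ identifies it with $\pi_1(M_n,b_{c_n(f)})$. In these coordinates the bonding maps are
$$a\longmapsto\sigma_n(f)\,(a|K_n)\,\sigma_n(g)^{-1}.\tag{2.1}$$

The group $\prod_n\prod_{c\in\pi_0M_n}\pi_1(M_n,b_c)$ acts continuously on the Polish space of all sequences $(c_n,\sigma_n)_n$. It fixes each $c_n$ and acts by
$$\sigma_n\longmapsto a_{n,c_n}\,\sigma_n\,(a_{n+1,c_{n+1}}|K_n)^{-1}.$$
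By Lemma 2.1 and (2.1), $f\simeq g$ exactly when their sequences lie in the same orbit. The group embeds as a closed subgroup of $S_\infty$, which gives the last assertion [BK]. ∎

Define a tower of groups by $G_n(f)=\ker\big(\Pi_n(f,f)\to\Pi_0(f,f)\big)$.

**Lemma 2.2.** *If $\sup_f\ell(G(f))<\omega_1$, then $E(X,P)$ is Borel.*

*Proof.* Let $\alpha<\omega_1$ be a bound. For $\gamma\in\Pi_0(f,g)$, let $Q(\gamma)$ be the subtower of $\Pi(f,g)$ lying over $\gamma$. If it has a thread, translation by that thread identifies it with $G(f)$. Therefore $f\simeq g$ if and only if, for some $\gamma$,
$$Q(\gamma)^\alpha=Q(\gamma)^{\alpha+1}\quad\text{and}\quad Q(\gamma)_0^\alpha\ne\varnothing .$$
In the coordinates (2.1), the towers depend in a Borel way on $(f,g)$. By induction, so do their derivatives of any fixed countable order. The displayed condition is therefore Borel. ∎

## 3. Arbitrary domains: proof of Theorem A

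Suppose that $LP\to P$ is fibre homotopy trivial, and take $K_0=\varnothing$. Then $G_n(f)$ is the set of vertical homotopy classes of lifts of $f|K_n$ to $LP$. A trivialization identifies $G(f)$, as a tower of sets, with $([K_n,\Omega P])_n$. Its length is independent of $f$, so Lemma 2.2 applies.

For the converse, put $\Lambda=\Omega(C(P,P),\mathrm{id})$ and let $e:\Lambda\to\Omega P$ be evaluation at the base point. Brackets denote free homotopy classes. Classes of maps into a loop space form a group.

**Lemma 3.1.** *Suppose that for every polyhedron $Z$, every finite subcomplex $A$ and every $g:Z\to\Omega P$, there is $v:Z\to\Lambda$ with $ev|A\simeq g|A$. Then $LP\to P$ is fibre homotopy trivial.*

*Proof.* Choose a polyhedron $Z$ and a homotopy equivalence $g:Z\to\Omega P$. Exhaust $Z$ by nonempty finite subcomplexes $A_n$. We construct $v_n:Z\to\Lambda$ with
$$ev_n|A_n\simeq g|A_n,\qquad v_{n+1}|A_n\simeq v_n|A_n .$$

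The hypothesis gives $v_0$. Given $v_n$, the map $(ev_n)^{-1}g$ represents the identity of $[A_n,\Omega P]$. It thus extends to a map $w$ on $Z\cup CA_n$ sending the cone point $o$ to the constant loop. Choose $v':Z\cup CA_n\to\Lambda$ with $ev'\simeq w$ on $A_{n+1}\cup CA_n$.

The loop $ev'(o)$ is null-homotopic, so replacing $v'$ by $v'\cdot v'(o)^{-1}$ does not change $[ev']$. After this replacement, $v'|A_n$ represents the identity of $[A_n,\Lambda]$. Put $v_{n+1}=v_n\cdot(v'|Z)$.

Homotopy extension now gives $v:Z\to\Lambda$ with $v|A_n\simeq v_n|A_n$ for all $n$. The maps $ev$ and $g$ are homotopic on every compact set. The components of $\Omega P$ are simple spaces, so $ev$ is a weak equivalence, and hence a homotopy equivalence.

The map
$$P\times Z\to LP,\qquad(p,z)\mapsto\big(t\mapsto v(z)(t)(p)\big)$$
lies over $P$ and restricts to $ev$ on the fibre over the base point. By Dold's theorem [Do, Theorem 6.3], it is a fibre homotopy equivalence. ∎

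For a tree $T\subseteq\omega^{<\omega}$, put
$$T^*=\{s:\ \text{some } t\in T \text{ has } |t|=|s| \text{ and } t(i)\le s(i)\text{ for all }i<|s|\}.$$
The map $T\mapsto T^*$ is continuous. If $T^*$ has an infinite branch, so does $T$, by König's lemma. If $b$ is an infinite branch of $T$, then
$$T_b=\{s:\ s(i)\ge b(i)\text{ for all }i<|s|\}$$
is contained in $T^*$. The set of ill-founded trees is complete analytic [Ke].

Assume now that $LP\to P$ is not fibre homotopy trivial. Lemma 3.1 gives $Z,A,g$ such that $[g|A]$ lies outside the subgroup
$$N=\operatorname{im}\big([Z,\Lambda]\to[A,\Omega P]\big).$$

**The domain.** Let $\omega\cup\{\infty\}$ be the one-point compactification of $\omega$, and give $\omega^{<\omega}$ the discrete topology. Form $\Theta$ from
$$\omega^{<\omega}\times(\omega\cup\{\infty\})\times[0,\infty)$$
by identifying $(s,i,i)$ with $(s^\frown i,\infty,0)$ for all $s$ and all $i\in\omega$. Put $o_s=(s,\infty,0)$. This is a locally compact substitute for the Arhangel'skiĭ–Franklin space [AF].

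Form $Y$ from $\Theta\times A$ by attaching, for each $s$, a copy $(Z\times P)_s$, identifying $A\times\{*\}$ with $\{o_s\}\times A$. Form $X$ from two copies $Y^-,Y^+$ of $Y$ and a cylinder $A\times[0,1]$, whose ends $0$ and $1$ are attached to $\{o_\varnothing\}\times A$ in $Y^-$ and $Y^+$ respectively. All gluings are along discrete families of compact sets, so $X$ is locally compact and Polish.

**The maps.** Let $f_T:Y\to P$ be the projection to $P$ on $(Z\times P)_s$ for $s\notin T^*$, and constant elsewhere. Let $F_T,F_T':X\to P$ both equal $f_T$ on $Y^\pm$. On the cylinder, let $F_T$ be constant and let $F'_T(a,t)=g(a)(t)$. Both maps depend continuously on $T$. It remains to prove
$$F_T\simeq F'_T\iff T\text{ is ill-founded}.$$

Suppose $b$ is a branch of $T$. The set
$$\Theta_b=\{(s,i,r):s^\frown i\in T_b\}\cup\{(s,\infty,r):s\in T_b\}$$
is clopen in $\Theta$, and it contains $o_s$ exactly when $s\in T_b$. Define a self-homotopy of $f_T$ by using $g|A$ on $\Theta_b\times A$, using $g$ on $(Z\times P)_s$ for $s\in T_b$, and staying stationary elsewhere. This makes sense because $f_T$ is constant on the pieces being moved.

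Use this self-homotopy on $Y^+$, the stationary homotopy on $Y^-$, and $(a,t,r)\mapsto g(a)(tr)$ on the cylinder. The result is a homotopy from $F_T$ to $F'_T$.

Conversely, suppose $F_T\simeq F'_T$. The homotopy restricts to self-homotopies of $f_T$ on $Y^\pm$. Their restrictions to $\{o_s\}\times A$ define elements $\phi^\pm(s)\in[A,\Omega P]$ with three properties.

- We have $[g|A]=\phi^-(\varnothing)^{-1}\phi^+(\varnothing)$, by the homotopy on the cylinder.
- If $s\notin T^*$, then $\phi^\pm(s)\in N$. Indeed, a self-homotopy of the projection $Z\times P\to P$ is a map $Z\to\Lambda$.
- For each $s$, we have $\phi^\pm(s^\frown i)=\phi^\pm(s)$ for all large $i$. Indeed, the class of the restriction to $\{x\}\times A$ is locally constant in $x\in\Theta$. The points $(s,i,0)$ converge to $o_s$, and $(s,i,0)$ is joined by a path to $o_{s^\frown i}$.

For one choice of sign, $\phi^\pm(\varnothing)\notin N$. Recursively choose an infinite branch along which this $\phi^\pm$ is constant. The branch lies in $T^*$, so $T$ is ill-founded. This proves Theorem A. ∎

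## 4. Infinite systems of linear equations

Consider pairs $(A,c)$, where $A$ is an $\omega\times\omega$ integer matrix with finitely supported rows and $c\in\mathbb Z^\omega$. Define
$$(A,c)\,E_{\rm lin}\,(A',c')\iff A=A'\ \text{ and }\ c'-c\in A\mathbb Z^\omega .$$
This is the orbit relation of the action $x\cdot(A,c)=(A,c+Ax)$ of $\mathbb Z^\omega$. Solecki [So] showed that $\mathbb Z^\omega$ has non-Borel orbit relations. We need the following more precise statement.

**Theorem 4.1.** *The relation $E_{\rm lin}$ is complete analytic and Borel bireducible with $E_{\mathbb Z^\omega}$.*

*Proof of complete analyticity.* We may restrict to trees whose nonempty nodes all begin with $0$. Let $p_n=2$ for even $n$ and $p_n=3$ for odd $n$. Associate with $T$ the system in integer unknowns
$$x_\varnothing=1,\qquad x_s-x_{s^\frown i}=p_{|s|}^{\,i}\,z_{s^\frown i}\quad(\text{all }s,i),\qquad x_s=0\quad(s\notin T^*).$$
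It suffices to show that the system is solvable exactly when $T$ is ill-founded.

In a solution, $x_s\ne0$ implies $x_{s^\frown i}\ne0$ for all large $i$. Hence $T^*$ has an infinite branch, and so does $T$.

Conversely, let $b$ be a branch of $T$. Put $x_s=0$ for $s\notin T_b$. On $T_b$, define $x_s$ recursively so that $p_n^{b(n)}$ divides $x_s$ when $|s|=n$. We can start with $x_\varnothing=1$ because $b(0)=0$. Given $s\in T_b$ of length $n$ and $i\ge b(n)$, use the Chinese remainder theorem to choose
$$x_{s^\frown i}\equiv x_s\pmod{p_n^i},\qquad x_{s^\frown i}\equiv0\pmod{p_{n+1}^{b(n+1)}} .$$
For $i<b(n)$, the required congruence holds because $p_n^i$ divides $x_s$. This gives a solution.

*Proof of universality.* By [BK], it suffices to treat a continuous action of $\mathbb Z^\omega$ on a Polish space $Y$. Let $V_n\le\mathbb Z^\omega$ be the subgroup on which the first $n$ coordinates vanish. Put $y_n=\overline{V_ny}$, a point of the Effros Borel space $F(Y)$. The map $y\mapsto y_n$ is Borel, $\bigcap_ny_n=\{y\}$, and $(gy)_n=(g|n)y_n$. Thus
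$$gy=y'\iff(g|n)\,y_n=y_n'\ \text{ for all }n.\tag{4.1}$$

By Weiss's theorem (see [JKL]), the orbit relation $E_n$ of $\mathbb Z^n$ on $F(Y)$ is hyperfinite. We express (4.1) by linear equations in $g$ and auxiliary unknowns. Each block of equations below has its own auxiliary unknowns $w,w_0,w_1,\dots$.

*The orbit block for $n$.* By [DJK], there is a Borel reduction $a_n$ of $E_n$ to the coset relation of $\mathbb Z$ in the 2-adic integers $\mathbb Z_2$. The equations
$$w+2^kw_k=(a_n(y_n')\bmod2^k)-(a_n(y_n)\bmod 2^k)\qquad(k\ge0)$$
are solvable exactly when $y_n\,E_n\,y'_n$.

*The character blocks for $n$.* Write $E_n$ as an increasing union of finite Borel equivalence relations, starting with equality, and let $s_0=\mathrm{id},s_1,\dots$ be Borel selectors for them. Call a pair $(\chi,q)$ *admissible* for $z\in F(Y)$ if $\chi:\mathbb Z^n\to\mathbb Z$ is linear, $q\ge2$, and $\chi(\operatorname{Stab}z)\subseteq q\mathbb Z$. Admissibility depends only on the orbit of $z$.

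For an admissible pair, let $d_i(z)\in\{0,\dots,q-1\}$ be the residue of $\chi(h)$, where $h\,s_{i+1}(z)=s_i(z)$. Put
$$\phi_k(z)=\sum_{i<k}(q+1)^i\,d_i(z).$$
For every pair admissible for $y_n$, take the block
$$\chi(g|n)+qw+(q+1)^kw_k=\phi_k(y_n')-\phi_k(y_n)\qquad(k\ge0).$$

Suppose $y'_n=hy_n$. Then $s_i(y_n)=s_i(y'_n)$ for large $i$, so the right side is eventually equal to an integer $t$. It is congruent to $t$ modulo $(q+1)^k$ for every $k$. Since $q+1\equiv1\pmod q$, telescoping gives $t\equiv\chi(h)\pmod q$.

For a given $g$, the block is therefore solvable if and only if $\chi(g|n)+qw=t$ for some $w$, that is, $\chi(g|n)\equiv\chi(h)\pmod q$. Finite cyclic quotients separate the points of $\mathbb Z^n/\operatorname{Stab}y_n$. So all the character blocks for $n$ are solvable exactly when $(g|n)y_n=y_n'$.

Let $A_y$ be the matrix of all the left sides, with zero rows for inadmissible pairs. Let $c_y$ list the numbers $a_n(y_n)\bmod 2^k$ and $\phi_k(y_n)$, with zeros for inadmissible pairs. Both are Borel in $y$, and $A_y$ is constant on orbits. By (4.1), the map $y\mapsto(A_y,c_y)$ is the required reduction. ∎

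We next replace the varying matrix by a fixed matrix with switches. For a $J\times I$ integer matrix $D$ with finitely supported rows, where $I$ and $J$ are countable, define a relation on $2^I\times\mathbb Z^J$ by
$$(S,c)\,E_D\,(S',c')\iff S=S'\ \text{ and }\ c'-c=Dx\text{ for some }x\in\mathbb Z^I\text{ with }x|S=0 .$$

**Lemma 4.2.** *There is a matrix $D$ with a zero row $j_0$ such that $E_{\rm lin}$ reduces to the restriction of $E_D$ to $\{c_{j_0}=1\}$.*

*Proof.* Use unknowns $x_i$ and $y_{j,l}$, where $i,j\in\omega$ and $l$ ranges over the finitely supported integer linear forms in $x$. Take the rows $l(x)+y_{j,l}$ and one zero row $j_0$. If $A$ has rows $A_j$, send $(A,c)$ to $(S,\tilde c)$, where $S=\{y_{j,A_j}:j\in\omega\}$, $\tilde c_{j,l}=c_j$ and $\tilde c_{j_0}=1$. The set $S$ determines $A$. The rows with $l\ne A_j$ impose no condition, because their unknowns $y_{j,l}$ are free. ∎

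## 5. Manifolds: proof of Theorem B

### 5.1. When (R) fails

Choose a pointed map $u:B\to P$ and $m\ge2$ with $\mathrm{Ev}_m(u)$ of infinite index. Since $\pi_m(P)$ is finitely generated, there are a homomorphism $\lambda:\pi_m(P)\to\mathbb Z$ vanishing on $\mathrm{Ev}_m(u)$ and an element $\beta$ with $\lambda(\beta)=1$. The map $u$ is not null-homotopic, since otherwise $\mathrm{Ev}_m(u)=\pi_m(P)$.

Given a matrix $D$, let $\Sigma=\bigvee_{i\in I}S_i^{m-1}$. Form $X_D^0$ by attaching to $\Sigma$ an $m$-cell $e_j$ along $\sum_iD_{ji}[S_i^{m-1}]$ for each $j\in J$. When $m=2$, read this sum as a product in a fixed order. Form $X_D$ by attaching, for each $i$, a copy of $S^{m-1}\times B$ along $S^{m-1}\times\{*\}=S_i^{m-1}$.

We use the following elementary fact from obstruction theory.

**(O)** Let $f,f':X_D^0\to P$ be constant on $\Sigma$ and represent $a_j,a'_j\in\pi_m(P)$ on $e_j/\partial e_j$. A pointed self-homotopy of the constant map on $\Sigma$, with classes $\xi_i\in\pi_m(P)$, extends to a homotopy from $f$ to $f'$ if and only if $a_j'-a_j=\sum_iD_{ji}\xi_i$ for all $j$.

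Define $f_{S,c}:X_D\to P$ as follows. It is constant on $\Sigma$ and is a fixed representative of $c_j\beta$ on $e_j/\partial e_j$. On the $i$-th copy of $S^{m-1}\times B$, it is $u\circ\mathrm{pr}_B$ if $i\in S$ and constant otherwise. This map depends continuously on $(S,c)$.

**Proposition 5.1.** *If $P$ is simply connected, then $(S,c)\mapsto f_{S,c}$ reduces $E_D$ to $E(X_D,P)$. For general $P$, it does so on $\{c_{j_0}=1\}$ whenever $j_0$ is a zero row.*

*Proof.* Suppose $c'-c=Dx$ with $x|S=0$. On the $i$-th copy of $S^{m-1}\times B$, use the stationary homotopy if $i\in S$. Otherwise use the self-homotopy $x_i\beta$ of the constant map, pulled back from $S^{m-1}$. By (O), these extend to a homotopy $f_{S,c}\simeq f_{S,c'}$.

Conversely, take a free homotopy $f_{S,c}\simeq f_{S',c'}$. Restricting to the copies of $B$ shows that $S=S'$. Let $\gamma$ be the track of the base point. On $S^{m-1}_i$ the homotopy is a map $h_i:S^{m-1}\to\Omega P$ with $h_i(*)=\gamma$. Let $\xi_i\in\pi_m(P)$ be the class of $h_i\cdot\gamma^{-1}$.

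If $i\in S$, then $h_i$ is the evaluation of a map $S^{m-1}\to\Omega(C(B,P),u)$. Multiplying that map by the inverse of its value at the base point shows that $\xi_i\in\mathrm{Ev}_m(u)$.

On $X_D^0$, follow the given homotopy by one that drags all of $\Sigma$ along $\gamma^{-1}$. Then (O) gives
$$c'_j(\gamma\cdot\beta)-c_j\beta=\sum_iD_{ji}\xi_i .$$
We have $\gamma\cdot\beta=\beta$, either by simple connectivity or by row $j_0$. Applying $\lambda$ gives $c'-c=Dx$, where $x_i=\lambda(\xi_i)$ vanishes for $i\in S$. ∎

The complex $X_D$ is countable and finite-dimensional, so it is homotopy equivalent to an open subset of a Euclidean space. Theorem 4.1 and Lemma 4.2 now give Theorem B(2).

### 5.2. When (R) holds

Let $L_0P\subseteq LP$ be the space of null-homotopic loops. For a finite connected complex $W$ and a map $w:W\to P$, let $G^0(W,w)\le\pi_1(C(W,P),w)$ consist of the self-homotopies whose tracks are null-homotopic. Its elements are the vertical homotopy classes of lifts of $w$ to $L_0P$.

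For $u:B\to P$ as in (R), let $\Lambda_u$ be the identity component of $\Omega(C(B,P),u)$. A map $q:W\to B$ induces a homomorphism
$$\Phi_q:[W,\Lambda_u]\to G^0(W,uq),\qquad\Phi_q(\rho)(x,t)=\rho(x)(t)(q(x)).$$

**Lemma 5.2.** *The group $G^0(W,w)$ is polycyclic. If (R) holds, the image of $\Phi_q$ has finite index.*

*Proof.* For $k\ge1$, let $F_k\le G^0(W,w)$ be the kernel of restriction to the skeleton $W^{k-1}$. Then $F_1=G^0(W,w)$, and $F_k=1$ for $k>\dim W$.

By homotopy extension, $F_k$ is the image of the group $\tilde F_k$ of classes of self-homotopies rel $W^{k-1}$. The difference cocycle with the stationary homotopy is a homomorphism
$$\tilde F_k\to Z^k(W;w^*\pi_{k+1}P)$$
to the group of cellular cocycles with local coefficients. Its kernel maps into $F_{k+1}$. Thus $F_k/F_{k+1}$ is a subquotient of a finitely generated abelian group. This proves the first assertion.

Now let $w=uq$. Evaluation at the points $q(x)$ maps the constant system $\pi_{k+1}(C(B,P),u)$ to $w^*\pi_{k+1}P$. By (R), this map is rationally onto. The latter system is therefore rationally constant, and
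$$Z^k(W;\mathbb Z)\otimes\pi_{k+1}(C(B,P),u)\to Z^k(W;w^*\pi_{k+1}P)\tag{5.1}$$
has finite cokernel.

By a theorem of Serre [Se, Chapter V], every odd-degree integral cohomology class of a finite complex has a nonzero multiple induced by a map to the sphere of that dimension. Let $z\in Z^k(W;\mathbb Z)=H^k(W/W^{k-1})$. Apply Serre's theorem to $W/W^{k-1}$ if $k$ is odd, and to its suspension if $k$ is even. In both cases, a nonzero multiple $Nz$ is induced by a pointed map from the suspension of $W/W^{k-1}$ to $S^{k+1}$.

Compose this map with any $\beta\in\pi_{k+1}(C(B,P),u)$, and take the adjoint $\rho:W/W^{k-1}\to\Lambda_u$. Then $\Phi_q(\rho)$ is stationary on $W^{k-1}$, and its difference cocycle is the image of $\pm Nz\otimes\beta$ under (5.1).

Consequently $\operatorname{im}\Phi_q\cap F_k$ has finite-index image in $F_k/F_{k+1}$ for every $k$. Downward induction on $k$ finishes the proof. ∎

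**Proof of Theorem B(1).** A manifold is a retract of an open subset of a Euclidean space, and composition with a retraction is a reduction. A countable product of Borel relations is Borel. We may therefore assume that $X$ is a connected polyhedron of dimension $d\geq1$. Take the $K_n$ to be finite connected subcomplexes, with $K_0$ a vertex. Then $G_n(f)=G^0(K_n,f|K_n)$.

The fibre of $L_0P\to P$ is a connected H-space with finitely generated homotopy groups, so it has a CW model with finite skeleta [MP, §4.5]. The base has such a model too, and hence so does $L_0P$. Choose $(d+1)$-connected maps
$$\nu:W\to L_0P,\qquad u:B\to P$$
from finite connected complexes of dimension at most $d+1$. After a homotopy, $\nu$ lies over $uq$ for some $q:W\to B$. Thus $\nu$ represents an element of $G^0(W,uq)$. By Lemma 5.2,
$$\nu^N=\Phi_q(\rho)\quad\text{for some }N\ge1\text{ and }\rho:W\to\Lambda_u .$$

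Let $\Gamma_n=[K_n,\Lambda_u]$. These groups are countable, being subgroups of fundamental groups of $C(K_n\times B,P)$. Put $\alpha=\ell(\Gamma)$. We claim that $\ell(G(f))\le\alpha+\omega$ for every $f:X\to P$. The length depends only on the homotopy class of $f$, so we may assume $f=u\bar f$ with $\bar f:X\to B$.

We have a map of towers $\Phi_{\bar f}:\Gamma\to G(f)$. We also define a map of towers of sets $r:G(f)\to\Gamma$. View $g\in G_n(f)$ as a map $K_n\to L_0P$. There is a map $\tilde g:K_n\to W$, unique up to homotopy, with $\nu\tilde g\simeq g$. Put $r(g)=[\rho\tilde g]$. Uniqueness shows that $r$ commutes with restriction. Moreover,
$$\Phi_{\bar f}(r(g))=g^N.\tag{5.2}$$

To verify (5.2), project a homotopy $\nu\tilde g\simeq g$ to $P$. Since $u$ is $(d+1)$-connected, the result is homotopic rel ends to $u\eta$, for some homotopy $\eta$ from $q\tilde g$ to $\bar f|K_n$. Change of base point along $u\eta$ is an isomorphism $G^0(K_n,uq\tilde g)\to G_n(f)$ that sends $\nu\tilde g$ to $g$. The family $\Phi_{\eta_t}(\rho\tilde g)$ shows that it sends $(\nu\tilde g)^N=\Phi_{q\tilde g}(\rho\tilde g)$ to $\Phi_{\bar f}(\rho\tilde g)$. This proves (5.2).

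Write $G=G(f)$. If $g\in G_n^\alpha$, then $r(g)\in\Gamma_n^\alpha=\Gamma_n^\infty$, so $g^N\in G^\infty_n$ by (5.2). A polycyclic group of finite exponent is finite. Hence $G_n^\infty$ has finite index in $G_n^\alpha$.

For each $n$, the decreasing sequence of subgroups $(G_n^{\alpha+k})_{k<\omega}$ is therefore eventually constant. It follows that $G^{\alpha+\omega+1}=G^{\alpha+\omega}$. This proves the claim, and Lemma 2.2 applies. ∎

### 5.3. The Hurewicz criterion

We prove Theorem B(3). Suppose the rational Hurewicz maps are injective in degrees at least $2$. Then there is a map
$$P\to Q=\prod_{m\ge2}K(\pi_m(P)\otimes\mathbb Q,m)$$
inducing isomorphisms on $\pi_m\otimes\mathbb Q$ for $m\ge2$. Induction on the cells of $B$, using the five lemma, shows that $C(B,P)\to C(B,Q)$ has the same property at every base point. We may take $Q$ to be a topological abelian group, so evaluation $C(B,Q)\to Q$ is onto on homotopy groups. Hence (R) holds.

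Conversely, suppose (R) holds and $\pi_1(P)$ is finite. Taking $B=S^1$ shows that $\pi_1(P)$ acts trivially on each $\pi_m(P)\otimes\mathbb Q$. The universal cover $\tilde P$ has finite type and satisfies (R), by lifting maps from $S^m\times B$. By transfer, $H_m(\tilde P;\mathbb Q)^{\pi_1P}$ injects into $H_m(P;\mathbb Q)$. We may thus assume that $P$ is simply connected. It then suffices to show that its minimal Sullivan model has zero differential [FHT].

Suppose not. Fix a homogeneous basis of generators, and let $v$ be a generator of least degree $n$ with $\kappa=dv\ne0$. Then $\kappa$ is a polynomial in closed generators of degree less than $n$. Let $x$ be one of largest degree $m$ occurring in it, and let $u:B\to P$ be the inclusion of the $n$-skeleton of a model with finite skeleta.

By (R), there is a map $\mu:S^m\times B\to P$ extending $u$, whose restriction to $S^m$ pairs nontrivially with $x$ and trivially with the other generators of degree $m$. In cohomology,
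$$\mu^*x=u^*x+s\quad\text{with }0\ne s\in H^m(S^m;\mathbb Q),$$
while $\mu^*y=u^*y$ for every other generator $y$ occurring in $\kappa$. Since $[\kappa]=0$, the coefficient of $s$ in $\mu^*[\kappa]$ gives $u^*[\partial\kappa/\partial x]=0$.

But $\partial\kappa/\partial x$ is nonzero and has degree $n+1-m<n$. In degrees below $n$ the differential vanishes and $u^*$ is injective. This is a contradiction. ∎

### 5.4. Proof of the Corollary

A fibre homotopy trivialization of $LP$ gives, by adjunction, a map $v:\Omega P\to\Lambda$ with $ev$ a homotopy equivalence. Evaluation $\pi_m(C(P,P),\mathrm{id})\to\pi_m(P)$ is then onto. For $P=S^n$ this gives a map $S^n\times S^n\to S^n$ of bidegree $(1,1)$, so $n\in\{1,3,7\}$ by Adams [Ad]. Conversely, an H-space structure trivializes $LP$ by translating loops. Now apply Theorem A.

The rational Hurewicz maps of $S^n$ are injective exactly when $n$ is odd, so Theorem B gives the statement about manifolds.

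They are also injective for $BU(k)$ and $BSO(k)$, whose rational cohomology is polynomial, and for $BO(2j+1)\simeq BSO(2j+1)\times\mathbb{RP}^\infty$. The tangent bundle of $S^{2j}$ has infinite order in $\pi_{2j}BO(2j)$, as its Euler number is $2$. Its rational Hurewicz image is zero, because its Pontryagin classes vanish and these generate $H^*(BO(2j);\mathbb Q)$. Theorem B applies again. ∎

## 6. Dimensions three and four: proof of Theorem C

Fix the matrix $D$ of Lemma 4.2 and an irrational 2-adic integer $\theta=\sum_k2^k\theta_k$, with $\theta_k\in\{0,1\}$. For $n\in\mathbb Z$,
$$\text{the system }\ {-\zeta_k}+2\zeta_{k+1}=\theta_kn\ \ (k\ge0)\ \text{ has an integer solution}\iff n=0.\tag{6.1}$$
Indeed, a solution satisfies $-\zeta_0=n\theta$ in $\mathbb Z_2$.

Let $a=(a_i)_{i\in I}$ be a family of words in a countable alphabet. Let $X(a)$ be the presentation 2-complex whose generators are this alphabet together with new letters $z_{j,k}$, for $j\in J$ and $k\in\omega$, and whose relators are
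$$r_{j,k}=z_{j,k}^{-1}\,z_{j,k+1}^2\Big(\prod_ia_i^{D_{ji}}\Big)^{\theta_k}.$$

The next lemma uses a handlebody construction of the kind considered in [CL].

**Lemma 6.1.** *The complex $X(a)$ is homotopy equivalent to an open subset of $\mathbb R^3$ that is an increasing union of unknotted handlebodies.*

*Proof.* Every finite subcomplex collapses to a graph. Indeed, among its 2-cells $r_{j,k}$ with a given $j$, the one with least $k$ has the free edge $z_{j,k}$. Thus $X(a)$ is aspherical, and its fundamental group is the colimit of a sequence of free groups of finite ranks $g_n$.

Let $L_g$ be a segment of the vertical axis with $g$ polygonal arcs attached. The arcs lie in one half-plane bounded by the axis, occupy disjoint horizontal layers, and are strictly monotone in height. Let $H_g$ be a regular neighbourhood of this planar graph. We claim that every homomorphism $\pi_1H_g\to\pi_1H_{g'}$ is induced by a homeomorphism $\psi$ of $\mathbb R^3$ with $\psi(H_g)\subseteq\operatorname{int}H_{g'}$.

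After an ambient homeomorphism, $H_{g'}$ is the product of a horizontal disc with holes $\Delta$ and a long vertical interval, with $0\in\operatorname{int}\Delta$. Represent the images of the $g$ generators by polygonal loops in $\operatorname{int}\Delta$ that meet $0$ only at their ends. Lift them to monotone arcs in the respective layers.

A homeomorphism that rotates and rescales each horizontal plane about the axis carries $L_g$ onto the resulting graph. Since $H_g$ can be shrunk ambiently into any neighbourhood of $L_g$, the claim follows.

Choose such $\psi_n$ for the homomorphisms in our sequence. Then $\bigcup_n(\psi_{n-1}\cdots\psi_0)^{-1}(H_{g_n})$ is open and aspherical, and has the same fundamental group as $X(a)$. ∎

### Maps to $S^2$

Let the $a_i$ be distinct letters. Then $X(a)=X^0_{\hat D}$ in the notation of §5.1, with $m=2$, where $\hat D$ has the rows
$$-z_{j,k}+2z_{j,k+1}+\theta_k(Dx)_j .$$
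By (6.1), the map $(S,c)\mapsto(S,(\theta_kc_j)_{j,k})$ reduces $E_D$ to $E_{\hat D}$. Take $B=P=S^2$ and $u=\mathrm{id}$, and put $X=X_{\hat D}$. So $X$ is $X(a)$ with a copy of $S^1\times S^2$ attached along each generating circle.

*Lower bound.* A map $S^2\times S^2\to S^2$ of bidegree $(k,1)$ pulls back the square of the cohomology generator to $2k$ times the top class. Hence $k=0$, and $\mathrm{Ev}_2(\mathrm{id})=0$. Proposition 5.1 gives $E_{\rm lin}\le_BE(X,S^2)$.

*Upper bound.* Composing with a rotation chosen in a Borel way, we may restrict to pointed maps. Pointed and free homotopy agree here.

In each component $\rho$ of the space of pointed maps $S^1\times S^2\to S^2$, choose a map $b_\rho$ that is constant on $S^1\times\{*\}$. The restrictions to this circle of the pointed self-homotopies of $b_\rho$ form a subgroup $k_\rho\mathbb Z$ of $\pi_2(S^2)$.

Given $f:X\to S^2$, let $\rho_i(f)$ be the component of its restriction to the $i$-th copy of $S^1\times S^2$. Deform these restrictions to the $b_{\rho_i(f)}$ along the inverses of the path classes $\tau$ of §2, and extend the deformation over $X$. Let $c_j(f)$ be the degree of the resulting map on the $j$-th 2-cell of $X(a)$. This degree involves only finitely many of the path classes and is locally constant once their indices are fixed. So it is Borel in $f$.

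By (O), the map $f\mapsto(\rho(f),c(f))$ reduces homotopy to the orbit relation of the $\mathbb Z^\omega$-action
$$x\cdot(\rho,c)=\big(\rho,\ c+\hat D\,(k_{\rho_i}x_i)_i\big).$$

*Realization in $\mathbb R^4$.* Take $V\simeq X(a)$ from Lemma 6.1. Enumerate the generators by $n\in\omega$, and represent the $n$-th by a polygonal knot $\ell_n\subseteq V$ with a solid torus neighbourhood $N_n\subseteq V$. Put
$$U=(V\times\mathbb R)\setminus\bigcup_n\ell_n\times\{n+\tfrac14\}.$$
This connected open set deformation retracts to the complement $U'$ in $V\times\mathbb R$ of the interiors of the sets $N_n\times[n,n+\frac12]$.

Let $U_n'=U'\cap(V\times(-\infty,n])$, so that $U'_0\simeq V$. Pushing downwards shows that $U'_{n+1}$ deformation retracts to
$$U'_n\cup\partial\big(N_n\times[n,n+\tfrac12]\big).$$
The second term is a copy of $S^1\times S^2$, and it meets $U_n'$ in the standard solid torus $N_n\times\{n\}$. By general position, the core of this solid torus is homotopic in $U'_n$ to $\ell_n\times\{0\}$.

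Up to homotopy, the $n$-th step thus attaches $S^1\times S^2$ along the $n$-th generator. Building compatible equivalences step by step and taking their union gives $X\simeq U$. This proves Theorem C(1).

### Line fields and plane bundles

Let $P$ be $\mathbb{RP}^2$ or $BO(2)$. In both cases $\pi_1(P)=\{1,\gamma\}$, and $\gamma$ acts on $\pi_2(P)=\mathbb Z$ by $-1$. Take letters $b_i,t_i$ and the words $a_i=b_it_ib_it_i^{-1}$. By Lemma 6.1, it suffices to reduce $E_{\rm lin}$ to $E(X(a),P)$.

For $S\subseteq I$, map $X(a)$ to $S^1$ with degree one on $t_i$ for $i\in S$ and constantly on the other generators. Compose with $\gamma$ to obtain $f_S$. Define $f_{S,c}$ by modifying $f_S$ on the cell $r_{j,k}$ by $2\theta_kc_j\in\pi_2(P)$. These choices can be made cell by cell, continuously in $(S,c)$.

Homotopic maps of this form have the same $S$, as one sees on fundamental groups. By obstruction theory, $f_{S,c}$ and $f_{S,c'}$ are pointed homotopic exactly when their difference cochain is a coboundary with the induced local coefficients.

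Put $\epsilon_i=-1$ for $i\in S$ and $\epsilon_i=1$ otherwise. A twisted 1-cochain is a crossed homomorphism $\xi$ on the free group, and $\xi(a_i)=(1+\epsilon_i)\xi(b_i)$. The coboundary condition is therefore the solvability of
$$-\xi(z_{j,k})+2\xi(z_{j,k+1})+\theta_k\sum_iD_{ji}(1+\epsilon_i)\,\xi(b_i)=2\theta_k(c'_j-c_j)\qquad(\text{all }j,k).$$
By (6.1), this is equivalent to $(S,c)\,E_D\,(S,c')$.

Rotation of $S^1$ gives a self-homotopy of $f_S$ with track $\gamma$. The action of $\gamma$ on pointed classes hence sends $[f_{S,c}]$ to $[f_{S,-c}]$. So $f_{S,c}$ and $f_{S,c'}$ are freely homotopic exactly when $(S,c)\,E_D\,(S,\pm c')$. On $\{c_{j_0}=1\}$, the zero row excludes the minus sign. Lemma 4.2 and Theorem 4.1 now give Theorem C(2), as well as the complete analyticity of all three relations.

### Sharpness

An open subset of $\mathbb R^3$ has the homotopy type of a complex of dimension at most $2$. By Hopf's theorem, two maps from it to $S^2$ are homotopic exactly when their composites with $S^2\to K(\mathbb Z,2)$ are. The relation is therefore Borel by Theorem A.

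A connected open subset of $\mathbb R^2$ has the homotopy type of a graph. Maps from it to a connected polyhedron $P$ are classified by homomorphisms of fundamental groups, up to conjugation by the countable group $\pi_1(P)$. This relation is Borel, and disconnected domains give countable products of such relations. This completes the proof of Theorem C. ∎

## References

[Ad] J. F. Adams, *On the non-existence of elements of Hopf invariant one*, Ann. of Math. 72 (1960).

[Ag] J. Aguadé, *Decomposable free loop spaces*, Canad. J. Math. 39 (1987).

[AF] A. V. Arhangel'skiĭ and S. P. Franklin, *Ordinal invariants for topological spaces*, Michigan Math. J. 15 (1968).

[BK] H. Becker and A. S. Kechris, *The Descriptive Set Theory of Polish Group Actions*, Cambridge University Press, 1996.

[BLP] J. Bergfalk, M. Lupini and A. Panagiotopoulos, *The definable content of homological invariants II: Čech cohomology and homotopy classification*, Forum Math. Pi 12 (2024); arXiv:2210.11098.

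[CL] L. Caputi and M. Lupini, *A general Universal Coefficient Theorem, and applications*, arXiv:2009.10805.

[Do] A. Dold, *Partitions of unity in the theory of fibrations*, Ann. of Math. 78 (1963).

[DJK] R. Dougherty, S. Jackson and A. S. Kechris, *The structure of hyperfinite Borel equivalence relations*, Trans. Amer. Math. Soc. 341 (1994).

[FHT] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Springer, 2001.

[Go] D. H. Gottlieb, *Evaluation subgroups of homotopy groups*, Amer. J. Math. 91 (1969).

[Hu] S.-T. Hu, *Theory of Retracts*, Wayne State University Press, 1965.

[JKL] S. Jackson, A. S. Kechris and A. Louveau, *Countable Borel equivalence relations*, J. Math. Log. 2 (2002).

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Ma] F. Manin, *Rational homotopy type and computability*, arXiv:2007.10632.

[MP] J. P. May and K. Ponto, *More Concise Algebraic Topology*, University of Chicago Press, 2012.

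[Me] N. J. Meadows, *Definable obstruction theory*, arXiv:2501.12888.

[Mi] J. Milnor, *On spaces having the homotopy type of a CW-complex*, Trans. Amer. Math. Soc. 90 (1959).

[Po] L. Pontryagin, *A classification of mappings of the three-dimensional complex into the two-dimensional sphere*, Mat. Sbornik 9 (1941).

[Se] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953).

[So] S. Solecki, *Equivalence relations induced by actions of Polish groups*, Trans. Amer. Math. Soc. 347 (1995).
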